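\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dv}{div}

\title{Gel'fand's inverse problem for the heat flow on Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $(M,F)$ be a closed connected Finsler manifold with a smooth measure, and let $V\subset M$ be a nonempty open set. We drive the nonlinear heat flow of $M$ by sources supported in $V$ and observe the solutions in $V$ for an arbitrarily short time. We prove that these data determine every reversible Finsler manifold up to an isometry. Neither analyticity nor any condition on the geodesics is assumed. Without reversibility we recover the manifold, the measure up to a constant factor, and the dual metric on an explicit open cone in each cotangent space. This determines every fibrewise analytic metric. If the observation time is unlimited, one source is enough.

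\medskip\noindent
\textbf{Keywords}: inverse problem, Finsler manifold, nonlinear heat flow, boundary control method, travelling wave
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem and main results}

By a \emph{Finsler space} we mean a triple $(M,F,m)$. Here $M$ is a closed connected smooth manifold of dimension $n\ge2$, and $m$ is a measure with a smooth positive density. The Finsler metric $F:TM\to[0,\infty)$ is positively homogeneous of degree one in the fibres. Off the zero section it is smooth and positive, and the fibrewise Hessian of $F^2$ is positive definite. We call $F$ \emph{reversible} if $F(x,-v)=F(x,v)$, and \emph{fibrewise analytic} if each $F(x,\cdot)$ is real analytic on $T_xM\setminus0$.

Let $F^*$ be the dual metric on $T^*M$, and put
\[
H=\tfrac12(F^*)^2,\qquad A(x,\xi)=\partial_\xi H(x,\xi)\in T_xM,\qquad \Delta u=\dv A(du).
\]
The divergence is taken with respect to $m$. The Finsler Laplacian $\Delta$ is linear only when $F$ is Riemannian. We study the heat equation
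\begin{equation}\label{eq:heat}
\partial_tu-\Delta u=h\quad\text{on }M\times(0,T),\qquad u|_{t=0}=0,
\end{equation}
and write $u^h$ for its solution. Measurements on a nonempty open set $V\subset M$ are described by the nonlinear source-to-solution map
\[
\Lambda_{V,T}h=u^h|_{V\times(0,T)}\qquad\big(h\in C_c^\infty(V\times(0,T))\big).
\]
For a Riemannian metric this map carries the same information as the heat kernel on $V\times V$. The question whether it determines the manifold is Gel'fand's inverse problem. We solve this problem for all reversible Finsler metrics.

\begin{theorem}\label{thm:main}
For $j=1,2$, let $(M_j,F_j,m_j)$ be a Finsler space and $V_j\subset M_j$ a nonempty open set. Let $T>0$, and suppose that a diffeomorphism $\theta:V_1\to V_2$ satisfies
\begin{equation}\label{eq:data}
\theta^*(\Lambda_{V_2,T}h)=\Lambda_{V_1,T}(\theta^*h)\qquad\big(h\in C_c^\infty(V_2\times(0,T))\big).
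\end{equation}
Assume that $F_1$ is reversible, or that both metrics are fibrewise analytic. Then $\theta$ extends to a diffeomorphism $\Psi:M_1\to M_2$ with
\[
\Psi^*F_2=F_1,\qquad \Psi^*m_2=c\,m_1
\]
for some constant $c>0$.
\end{theorem}

\begin{remark}
The constant cannot be removed, because scaling $m$ does not change~\eqref{eq:heat}. The metric and the measure are not assumed to be known on the observation set.
\end{remark}

We obtain Theorem~\ref{thm:main} from two results that hold for arbitrary Finsler metrics. The first recovers the manifold and the solutions outside the observation set.

\begin{proposition}\label{prop:manifold}
If~\eqref{eq:data} holds, then $\theta$ extends to a diffeomorphism $\Psi:M_1\to M_2$ such that $\Psi^*m_2=c\,m_1$ for some $c>0$, and
\[
\Psi^*u_2^h=u_1^{\theta^*h}\quad\text{on }M_1\times(0,T)\qquad\big(h\in C_c^\infty(V_2\times(0,T))\big).
\]
\end{proposition}

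The second recovers the metric from these solutions. Call a pair $(x,y)$ of distinct points \emph{regular} if there is only one minimizing geodesic from $x$ to $y$, and its endpoints are not conjugate along it. With $d_F$ denoting the distance, set
\begin{align*}
C_x^+&=\{-\lambda\,\partial_xd_F(x,y):\ \lambda>0,\ y\in V,\ (x,y)\text{ regular}\},\\
C_x^-&=\{\lambda\,\partial_xd_F(y,x):\ \lambda>0,\ y\in V,\ (y,x)\text{ regular}\}.
\end{align*}
These are nonempty open cones in $T_x^*M$. They correspond to the shortest paths from $x$ to $V$ and from $V$ to $x$.

\begin{theorem}\label{thm:cone}
Let $(M,F_1,m)$ and $(M,F_2,m)$ be Finsler spaces such that $u_1^h=u_2^h$ on $M\times(0,T)$ for all $h\in C_c^\infty(V\times(0,T))$. Define the cones $C_x^\pm$ by means of $F_1$. Then
\[
F_1^*(x,\xi+\eta)=F_2^*(x,\xi+\eta)\qquad(x\in M,\ \xi\in C_x^+,\ \eta\in C_x^-).
\]
\end{theorem}

\begin{remark}
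In the reversible case $C_x^-=-C_x^+$, so the sum of the cones is all of $T_x^*M$, however narrow they are. For a metric that is neither reversible nor fibrewise analytic, we do not know whether the data determine $F^*$ in all the remaining directions.
\end{remark}

The family of sources can be traded for a long observation time.

\begin{theorem}\label{thm:one}
There is a bounded source $h\in C^\infty(V_2\times(0,\infty))$, depending only on the smooth manifold $V_2$ and compactly supported over each bounded time interval, with the following property. If $\theta^*u_2^h=u_1^{\theta^*h}$ on $V_1\times(0,\infty)$, then~\eqref{eq:data} holds with $T=1$.
\end{theorem}

\subsection{Motivation and literature}

The problem posed by Gel'fand~\cite{Gel} was solved for compact Riemannian manifolds with boundary by Belishev and Kurylev~\cite{BK}. The solution rests on the boundary control method~\cite{Bel} and Tataru's unique continuation theorem~\cite{Tat}; see~\cite{KKL}. For wave data on an open subset of a complete manifold, see~\cite{HLOS}. Helin, Lassas, Ylinen and Zhang~\cite{HLYZ} proved that one heat source, observed for a finite time, determines a closed Riemannian manifold. Lassas and Wu~\cite{LW} treated complete manifolds.

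Honda and Lu~\cite{HL} point out that uniqueness is open for general metric measure spaces. They prove it for compact $\mathrm{RCD}(K,N)$ spaces whose regular set has a Lipschitz Riemannian structure. In all these results the space is infinitesimally Euclidean and the heat flow is linear. Finsler spaces are the smooth spaces for which this fails. Their heat flow was constructed by Ohta and Sturm~\cite{OS} as the gradient flow of both the energy and the entropy. We know of no earlier uniqueness theorem for the inverse problem of this flow.

Inverse problems on Finsler manifolds have so far been studied with geometric data, largely because of their role in anisotropic seismology. The closest result is due to de Hoop, Ilmavirta, Lassas and Saksala~\cite{dHILS1}. They show that the distances from all interior points to the boundary determine the manifold. The same data determine $F$ on the closure of the set of directions that minimize the distance to a boundary point, and in no other interior direction. Recovery of the whole metric has required fibrewise analyticity~\cite{dHILS1}, simplicity~\cite{dHILS1,dHIKS}, or broken geodesic data together with reversibility and a convex foliation~\cite{dHILS2}. The boundary control method ends by producing distance functions, so even a Finsler version of it would not give Theorem~\ref{thm:main}. Theorem~\ref{thm:cone} supplies the missing directions.

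Inverse problems for nonlinear equations are usually approached by linearization, following Isakov~\cite{Isa}. A non-Riemannian flux $A$ is not differentiable at $\xi=0$, so one cannot linearize~\eqref{eq:heat} at a constant. A similar difficulty for the $p$-Laplacian is handled in~\cite{CF} by linearizing at solutions without critical points. Separated solutions of a homogeneous parabolic equation are used in~\cite{CG}, and large gradients in~\cite{Sha}.

Our proof has two new ingredients. First, a rapidly growing source near $y\in V$ aligns the gradient of the solution with the shortest paths to $y$. Whatever state was present before then evolves by a linear equation, and can be read off from $V$. The generator $L_y$ of this equation depends on $y$ and may be discontinuous on the cut locus. Nevertheless, one unitary operator intertwines the generators of the two spaces for all $y$ at once. Second, a slow positive solution and a fast negative one meet in a plane front. Across the front the gradient runs through a half-line $\xi+\lambda\eta$, $\lambda>0$, with $\xi\in C_x^+$ and $\eta\in C_x^-$.

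Several standard ideas enter as well. Lemma~\ref{lem:U} is a version of Varadhan's asymptotics~\cite{Var}. The use of exponential weights for travelling waves goes back to Sattinger~\cite{Sat}. Recovering a manifold from the algebra generated by distance functions is the algebraic form of the boundary control method~\cite{BD}. Theorem~\ref{thm:one} uses the device of~\cite{HLYZ} of building one source from a dense sequence in which every term recurs infinitely often.

\subsection{Outline of the paper}

Section~\ref{sec:pre} collects facts on the heat flow and the operators $L_y$. Section~\ref{sec:direct} deals with a single Finsler space and establishes the two asymptotic results described above. Section~\ref{sec:inverse} contains the proofs of the results stated in this introduction.

\section{Preliminaries}\label{sec:pre}

All functions are real valued, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(M,m)$. Lengths $|\cdot|$ of vectors and covectors are taken in a fixed auxiliary Riemannian metric. The letters $c,C$ denote positive constants that do not depend on the large parameter $\tau$.

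\subsection{The Finsler heat flow}

For $\xi\ne0$ let $a(\xi)=\partial_\xi^2H(\xi)$. This tensor is positive definite and homogeneous of degree zero, and
\begin{equation}\label{eq:euler}
A(\xi)=a(\xi)\xi,\qquad \xi\cdot A(\xi)=F^*(\xi)^2.
\end{equation}
By compactness there is $\kappa>0$ such that, in every fibre,
\begin{equation}\label{eq:mono}
(A(\xi)-A(\eta))\cdot(\xi-\eta)\ge\kappa|\xi-\eta|^2,\qquad |A(\xi)-A(\eta)|\le\kappa^{-1}|\xi-\eta|.
\end{equation}
The theory of monotone operators~\cite[Chapter~2]{Lio} therefore applies. For each initial value in $L^2(M)$ and each $h\in L^2(0,T;H^{-1}(M))$, the equation $\partial_tu-\Delta u=h$ has a unique solution
\[
u\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})\subset C([0,T];L^2).
\]
Let $e$ be the difference of two solutions with sources $h$ and $h'$. Testing with $e$ gives
\begin{equation}\label{eq:contr}
\|e(t)\|\le\|e(0)\|+\int_0^t\|h-h'\|.
\end{equation}
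If $h-h'=\dv R$, it also gives
\begin{equation}\label{eq:energy}
\|e(t)\|^2+\kappa\int_0^t\|de\|^2\le\|e(0)\|^2+\kappa^{-1}\int_0^t\|R\|^2.
\end{equation}

A source $h\in L^2(M\times(0,T))$ is called \emph{admissible} if it vanishes outside $K\times(0,T)$ for some compact $K\subset V$. By~\eqref{eq:contr}, the hypotheses of Proposition~\ref{prop:manifold} and Theorem~\ref{thm:cone} extend to admissible sources.

We have $\Delta(\lambda u)=\lambda\Delta u$ for $\lambda>0$. Objects that belong to the reverse metric $\check F(x,v)=F(x,-v)$ are marked with a check. Thus $\check\Delta u=-\Delta(-u)$.

\subsection{Distance functions and the operators $L_y$}\label{sec:dist}

We recall some facts about the cut locus; see~\cite[Chapter~8]{BCS} and~\cite{Shen}. For fixed $x$, the points $y$ for which $(x,y)$ is regular form an open set of full measure. On this set $d_F(x,\cdot)$ is smooth, and the minimizing geodesics define a smooth inverse of $\exp_x$. The same facts for $\check F$ show that
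\[
\Omega_y=\{x:(x,y)\text{ is regular}\}
\]
is open and has full measure, and that
\[
r_y=d_F(\cdot,y),\qquad \nu_y=-dr_y
\]
are smooth on $\Omega_y$. There $F^*(\nu_y)=1$. The unit speed minimizing geodesic from $x\in\Omega_y$ to $y$ stays in $\Omega_y$ until it reaches $y$. Its velocity is $A(\nu_y)$, and its final velocity is $A(\partial_yd_F(x,y))$.

It follows that $A(C_x^+)$ is the cone over a nonempty open subset of $T_xM\setminus0$. Hence $C_x^+$ is open and nonempty, and so is $C_x^-=-\check C_x^+$.

It also follows that \emph{the functions $r_y$, $y\in V$, separate the points of $M$}. Indeed, suppose that $d_F(x,\cdot)=d_F(x',\cdot)$ on $V$, and choose $y\in V$ with $x,x'\in\Omega_y$. The minimizing geodesics from $x$ and $x'$ to $y$ have the same length and the same final velocity. Thus $x=x'$.

A Lipschitz function $w$ with $F^*(dw)\le1$ almost everywhere is, by mollification, a uniform limit of smooth functions $b$ with $F^*(db)<1$. In particular
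\begin{equation}\label{eq:lip}
w(y)-w(x)\le d_F(x,y).
\end{equation}

Put $a_y=a(\nu_y)$. This tensor is bounded and uniformly positive almost everywhere on $M$, and it is smooth on $\Omega_y$. Let
\[
L_y=-\dv(a_y\,d\,\cdot\,)
\]
be the nonnegative self-adjoint operator defined by the form $\int a_y(dv,dv)\,dm$ on $H^1(M)$. Its kernel consists of the constants. Its semigroup is analytic for $t>0$, and it is positivity improving by the parabolic Harnack inequality. By~\eqref{eq:euler},
\begin{equation}\label{eq:eik}
a_y(dr_y,dr_y)=1,\qquad A(\nu_y)=a_y\nu_y\qquad\text{on }\Omega_y.
\end{equation}
So the minimizing geodesics to $y$ also have unit speed in the Riemannian metric $g_y=a_y^{-1}$ on $\Omega_y$.

\subsection{The wave equation for $L_y$}

We use Tataru's theorem~\cite{Tat} in the following form; see also~\cite{LL}. Let $(N,g)$ be a smooth Riemannian manifold, not necessarily complete, and let $Q\in C^\infty(N)$. Let $Z$ be a smooth solution of
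\begin{equation}\label{eq:tataru}
(\partial_t^2-\Delta_g+Q)Z=0\quad\text{on }N\times(-S,S)
\end{equation}
that vanishes on $O\times(-S,S)$, where $O\subset N$ is open. Then $Z(x,0)=0$ at every point $x$ that is joined to $O$ by a path in $N$ of length less than $S$.

\begin{lemma}\label{lem:wave}
Let $y\in V$ and $v\in L^2(M)$, and write $B_y(R)=\{r_y<R\}$.
\begin{enumerate}[(i)]
\item Let $0<\varepsilon<R$. Then $v=0$ on $B_y(R)$ if and only if $\cos(t\sqrt{L_y})v=0$ on $B_y(\varepsilon)$ for all $|t|<R-\varepsilon$.
\item If $e^{-tL_y}v=0$ on $V$ for all $t>0$, then $v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z(t)=\cos(t\sqrt{L_y})v$. Let $R'<R$, and let $\chi\ge0$ be a smooth nonincreasing function with $\{\chi>0\}=(-\infty,R')$. Consider
\[
E(t)=\int\chi(r_y+t)\big(|\partial_tZ|^2+a_y(dZ,dZ)\big)\,dm.
\]
If $v$ is a finite sum of eigenfunctions, then by~\eqref{eq:eik}
\[
E'(t)=\int\chi'(r_y+t)\big(|\partial_tZ|^2+a_y(dZ,dZ)-2\,\partial_tZ\,a_y(dr_y,dZ)\big)\,dm\le0.
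\]
By density, $E(t)\le E(0)$ for $t\ge0$ and all $v\in H^1(M)$. If such a $v$ vanishes on $B_y(R')$, it follows that $Z(t)=0$ on $B_y(R'-|t|)$. A function in $L^2(M)$ that vanishes on $B_y(R)$ is a limit of smooth functions that vanish on $B_y(R')$. Letting $R'\to R$ proves the ``only if'' part of (i).

For the converse, let $0<\delta<R-\varepsilon$, and let $Z_\delta$ be the convolution of $Z$ in $t$ with a mollifier supported in $(-\delta,\delta)$. It is a smooth function of $t$ with values in the domain of every power of $L_y$. Hence it is smooth on $\Omega_y\times\R$. After multiplication by $(dm/d\mathrm{vol}_{g_y})^{1/2}$ it solves an equation of the form~\eqref{eq:tataru} on $(\Omega_y,g_y)$. It vanishes on $B_y(\varepsilon)$ for $|t|<S:=R-\varepsilon-\delta$. If $x\in\Omega_y\cap B_y(R-\delta)$, the geodesic from $x$ to $y$ enters $\Omega_y\cap B_y(\varepsilon)$ after a $g_y$-length less than $S$. Therefore $Z_\delta(0)=0$ almost everywhere on $B_y(R-\delta)$. Now let $\delta\to0$.

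In (ii), let $\varphi\in C_c^\infty(V)$. The spectral measure of $L_y$ associated with $v$ and $\varphi$ has zero Laplace transform, so it vanishes. Thus $Z(t)=0$ on $V$ for all $t$. Apply (i) with $\varepsilon$ small and $R$ large.
\end{proof}

\section{Analysis of the direct problem}\label{sec:direct}

\subsection{Exponentially growing solutions}

For each $y\in V$ fix a chart of $V$ centred at $y$. For large $\tau$ define, in this chart,
\[
\zeta(x)=(1-\tau^2|x|^2)_+,\qquad f_{y,\tau}=\tau^2\zeta^2,
\]
where $|x|$ is the Euclidean norm, and extend by zero. These functions do not depend on $F$ or $m$. Convex minimization gives a unique $U_\tau=U_{y,\tau}\in H^1(M)$ with
\begin{equation}\label{eq:U}
\tau^2U_\tau-\Delta U_\tau=f_{y,\tau}.
\end{equation}
By homogeneity, $e^{\tau^2t}U_\tau$ solves the heat equation with the admissible source $e^{\tau^2t}f_{y,\tau}$.

\begin{lemma}\label{lem:U}
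For large $\tau$ we have $0<U_\tau\le1$, and $w_\tau=\tau^{-1}\log U_\tau$ satisfies $|w_\tau|+|dw_\tau|\le C$. As $\tau\to\infty$,
\[
w_\tau\to-r_y\ \text{ uniformly},\qquad dw_\tau\to\nu_y\ \text{ in }L^2(M).
\]
\end{lemma}

\begin{proof}
The operator $\tau^2-\Delta$ obeys the comparison principle, as one sees by testing with the positive part of a difference. Hence $0\le U_\tau\le1$. The vector field $A(d\zeta^2)=2\zeta A(d\zeta)$ is Lipschitz on $M$. Almost everywhere on $\{\zeta>0\}$,
\[
\Delta\zeta^2=2F^*(d\zeta)^2+2\zeta\Delta\zeta\ge\tau^2\big(c(1-\zeta)-C\zeta\big)\ge-C'\tau^2\zeta^2.
\]
So a small fixed multiple of $\zeta^2$ is a subsolution of~\eqref{eq:U}, and $U_\tau\ge c\zeta^2$. Consequently $|\Delta U_\tau|\le C\tau^2U_\tau$ on $M$.

By~\eqref{eq:euler}, $U_\tau$ is then a nonnegative solution of a linear uniformly elliptic equation in divergence form, with a potential bounded by $C\tau^2$. Harnack's inequality~\cite[Theorem~8.20]{GT} gives $\sup U_\tau\le C\inf U_\tau$ on balls of radius $1/\tau$. Since $M$ is connected, $U_\tau>0$.

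In local coordinates, the functions $z\mapsto U_\tau(x+z/\tau)/U_\tau(x)$ are thus uniformly bounded on the unit ball. They solve quasilinear equations in divergence form with uniformly bounded right-hand sides. The fluxes satisfy~\eqref{eq:mono} with a uniform constant, and their $z$-derivatives are $O(|\xi|)$. Solutions of such equations have uniform interior $C^{1,\alpha}$ bounds~\cite{Tol}. Hence $|dU_\tau|\le C\tau U_\tau$, that is, $|dw_\tau|\le C$. Moreover $w_\tau(y)\to0$, because $c\le U_\tau(y)\le1$.

Let $w$ be a uniform limit of $w_\tau$ along a subsequence. Testing~\eqref{eq:U} with $\chi/U_\tau$, where $\chi\ge0$ is smooth, and using $f_{y,\tau}\ge0$, we get
\begin{equation}\label{eq:test}
\int\chi F^*(dw_\tau)^2\,dm\le\int\chi\,dm+\tau^{-1}\int d\chi\cdot A(dw_\tau)\,dm.
\end{equation}
By weak lower semicontinuity, $F^*(dw)\le1$ almost everywhere. So $w\ge-r_y$ by~\eqref{eq:lip}. Next let $b$ be smooth, with $F^*(db)<1$ and $b(y)>0$. Since $\Delta b$ is bounded,
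\[
(\tau^2-\Delta)e^{\tau b}=e^{\tau b}\big(\tau^2-\tau^2F^*(db)^2-\tau\Delta b\big)\ge f_{y,\tau}
\]
for large $\tau$. Hence $w\le b$. As $-r_y$ is a uniform limit of such functions $b$, we obtain $w=-r_y$.

Thus $w_\tau\to-r_y$ uniformly, and $dw_\tau\to\nu_y$ weakly in $L^2$. By~\eqref{eq:mono},
\[
\frac\kappa2\|dw_\tau-\nu_y\|^2\le\int\big(H(dw_\tau)-\tfrac12\big)\,dm-\int A(\nu_y)\cdot(dw_\tau-\nu_y)\,dm.
\]
The first integral is nonpositive by~\eqref{eq:test} with $\chi=1$. The second tends to zero.
\end{proof}

\subsection{A rapidly growing source makes the flow linear}

\begin{proposition}\label{prop:linear}
Let $y\in V$ and $v\in L^2(M)$. Let $S_\tau(t)v$ be the solution at time $t$ of
\[
\partial_tu-\Delta u=e^{\tau^2t}f_{y,\tau},\qquad u(0)=v.
\]
Then $S_\tau(t)v-S_\tau(t)0\to e^{-tL_y}v$ in $L^2(M)$ as $\tau\to\infty$, for every $t>0$.
\end{proposition}

\begin{proof}
Put $Z(t)=e^{-tL_y}v$, so that $dZ\in L^2(M\times(0,\infty))$. The function $e^{\tau^2t}U_\tau+Z$ solves the heat equation with the initial value $v+U_\tau$ and the source $e^{\tau^2t}f_{y,\tau}-\dv R_\tau$, where
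\[
R_\tau=\lambda_\tau\big(A(dw_\tau+\lambda_\tau^{-1}dZ)-A(dw_\tau)\big)-a_y\,dZ,\qquad \lambda_\tau=\tau e^{\tau^2t+\tau w_\tau}.
\]
By Lemma~\ref{lem:U}, $\lambda_\tau\to\infty$ for $t>0$, and $dw_\tau\to\nu_y$ in measure. Since $A$ is continuously differentiable near $\nu_y\ne0$, it follows that $R_\tau\to0$ in measure on bounded time intervals. Also $|R_\tau|\le C|dZ|$ by~\eqref{eq:mono}, so $R_\tau\to0$ in $L^2$. Finally $\|U_\tau\|\to0$. Now~\eqref{eq:energy} gives
\[
S_\tau(t)v-e^{\tau^2t}U_\tau\to e^{-tL_y}v.
\]
Subtract the same relation for $v=0$.
\end{proof}

\subsection{Two sources of opposite signs create a plane front}

\begin{proposition}\label{prop:front}
Let $T>0$ and $y,y'\in V$. The following holds for almost every $x_0\in\Omega_y\cap\check\Omega_{y'}$, with $\xi=\nu_y(x_0)$ and $\eta=-\check\nu_{y'}(x_0)$. There are coordinates centred at $x_0$, a sequence $\tau\to\infty$, admissible sources $h_\tau$, and a continuous map $\beta$ of $\R$ onto $(0,\infty)$, such that
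\begin{equation}\label{eq:front}
\tau^{-1}(du^{h_\tau})(z/\tau,\,T+s/\tau^2)\to\xi+\beta(s-\eta\cdot z)\,\eta
\end{equation}
in $L^2_{\mathrm{loc}}$ with respect to $(z,s)\in\R^n\times(-\infty,0)$.
\end{proposition}

\begin{proof}
Translate the time interval to $(-T,0)$ and put $\sigma=\sqrt\tau$. Let $w_\sigma$ be the function of Lemma~\ref{lem:U} for $F$ and $y$, and let $\check w_\tau$ be the one for $\check F$ and $y'$.

\emph{Step 1: choice of the point.} Let $K_0$ be a compact subset of a chart and let $R>0$. Lemma~\ref{lem:U} and the continuity of translations in $L^2$ give
\[
\int_{K_0}\int_{|z|<R}\Big(|dw_\sigma(x+z/\tau)-\nu_y(x)|^2+|d\check w_\tau(x+z/\tau)-\check\nu_{y'}(x)|^2\Big)\,dz\,dx\to0.
\]
Along a suitable sequence of values of $\tau$, the inner integral therefore tends to zero for all $R$ and almost every $x\in K_0$. Fix such a point $x_0\in\Omega_y\cap\check\Omega_{y'}$ and move it to the origin of the chart. In the variables $z=\tau x$ and $s=\tau^2t$ we then have
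\begin{equation}\label{eq:blow}
dw_\sigma\to\xi,\qquad d\check w_\tau\to-\eta\qquad\text{in }L^2_{\mathrm{loc}}(dz).
\end{equation}
Here and below, $d$ is the differential in the original variable $x$.

\emph{Step 2: the profile.} Write $A_0=A(x_0,\cdot)$ and
\[
N(\lambda)=\eta\cdot\big(A_0(\xi+\lambda\eta)-A_0(\xi)\big)\qquad(\lambda\ge0).
\]
By~\eqref{eq:mono}, $N$ is an increasing bi-Lipschitz map of $[0,\infty)$ onto itself. Since $\eta\cdot A_0(\lambda\eta)=\lambda F^*(\eta)^2=\lambda$, the difference $N(\lambda)-\lambda$ is bounded. Let $\psi:\R\to(0,\infty)$ solve
\begin{equation}\label{eq:ode}
\psi'=N^{-1}(\psi).
\end{equation}
Then $c\psi\le\psi'\le C\psi$. So $\psi$ and $\psi'$ decay exponentially at $-\infty$, and $\beta=\psi'$ maps $\R$ onto $(0,\infty)$. As $\psi'-\psi$ is bounded, $\psi(\ell)=C_0e^\ell+O(1)$ for $\ell\to\infty$. Here $C_0>0$, because $\psi$ is unbounded. After a translation we may take $C_0=1$. Then $k(\ell)=\psi(\ell)-e^\ell$ satisfies
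\begin{equation}\label{eq:k}
|k(\ell)|+|k'(\ell)|\le Ce^{\gamma\ell}\qquad(\ell\in\R)
\end{equation}
for all sufficiently small $\gamma\in(0,1)$.

\emph{Step 3: an approximate solution.} On $M\times(-T,0)$ define
\[
p=e^{\sigma^2t+\sigma(w_\sigma-w_\sigma(x_0))},\qquad q=e^{\tau^2t+\tau(\check w_\tau-\check w_\tau(x_0))}.
\]
Both $\sigma p$ and $-q$ solve the heat equation of $F$ with admissible sources. Let $h_\tau$ be the sum of these two sources, and put
\[
K=p\,k\big(\log(q/p)\big),\qquad v=\sigma p-q-K.
\]
Then $\partial_tv-\Delta v=h_\tau-Y-\dv X$, where
\[
Y=\partial_tK,\qquad X=A(dv)-A(\sigma\,dp)-A(-dq).
\]
We have $\sigma\,dp=\tau p\,dw_\sigma$ and $dq=\tau q\,d\check w_\tau$. With $k$ and $k'$ evaluated at $\log(q/p)$,
\begin{equation}\label{eq:K}
dK=p\big(\sigma(k-k')\,dw_\sigma+\tau k'\,d\check w_\tau\big),\qquad Y=p\big(\sigma^2(k-k')+\tau^2k'\big).
\end{equation}
By~\eqref{eq:mono}, $|X|\le C\min\{|\sigma\,dp|,|dq|\}+C|dK|$. Together with~\eqref{eq:k} and Lemma~\ref{lem:U}, this gives the global bound
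\begin{equation}\label{eq:XY}
\tau^{-1}|X|+\tau^{-2}|Y|\le Cp^{1-\gamma}q^\gamma.
\end{equation}

Now use the variables $(z,s)$, and put $\ell=s-\eta\cdot z$. By Lemma~\ref{lem:U}, $p\to1$ locally uniformly. The functions $\log q$ are uniformly Lipschitz in these variables and vanish at the origin. So $\log q\to\ell$ locally uniformly by~\eqref{eq:blow}. From~\eqref{eq:blow} and~\eqref{eq:K} we get, in $L^2_{\mathrm{loc}}(\R^n\times(-\infty,0])$,
\begin{equation}\label{eq:limits}
\tau^{-1}dv\to\xi+\psi'(\ell)\eta,\qquad \tau^{-2}Y\to Y_0,\qquad \tau^{-1}X\to X_0,
\end{equation}
where
\[
Y_0=k'(\ell),\qquad X_0=A_0(\xi+\psi'(\ell)\eta)-A_0(\xi)-e^\ell A_0(\eta).
\]
By~\eqref{eq:ode}, $\eta\cdot X_0=k(\ell)$. Hence, with the Euclidean divergence,
\begin{equation}\label{eq:cancel}
Y_0+\dv_zX_0=0
\end{equation}
in the sense of distributions.

\emph{Step 4: the error.} Let $\tilde u$ solve the heat equation with the source $h_\tau$ and $\tilde u(-T)=v(-T)$. Since $|v(-T)|\le Ce^{-\tau T/2}$, estimate~\eqref{eq:energy} shows that $d\tilde u-du^{h_\tau}$ is exponentially small in $L^2(M\times(-T,0))$. It is thus enough to prove~\eqref{eq:front} for $\tilde u$. The error $e=\tilde u-v$ satisfies $e(-T)=0$ and
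\begin{equation}\label{eq:e}
\partial_te-\dv\big(A(dv+de)-A(dv)\big)=Y+\dv X.
\end{equation}

Let $\rho$ be the auxiliary Riemannian distance from $x_0$, and define
\[
E=\exp\big(\tfrac12\gamma\tau^2t-\gamma\tau\rho\big),\qquad \omega=p^{\gamma-1}q^{-\gamma}E.
\]
For $\sigma\ge1/\gamma$ we have
\[
\partial_t\omega\le-\tfrac12\gamma\tau^2\omega,\qquad |d\omega|\le C\gamma\tau\omega,
\]
with $C$ independent of $\gamma$. Test~\eqref{eq:e} with $\Theta=\omega^2e$ and drop the nonnegative term at $t=0$. With all integrals taken over $M\times(-T,0)$ with respect to $dm\,dt$, we obtain
\[
\iint\omega^2\big(\tfrac12\gamma\tau^2e^2+\kappa|de|^2-C\gamma\tau|e|\,|de|\big)\le\iint(Y\Theta-X\cdot d\Theta).
\]
Fix $\gamma$ so small that the quadratic form in $(\tau|e|,|de|)$ on the left is positive definite. Then
\begin{equation}\label{eq:J}
J^2:=\tau^n\iint\omega^2(\tau^2e^2+|de|^2)\le C\tau^n\iint(Y\Theta-X\cdot d\Theta).
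\end{equation}
Note that $\tau|\Theta|+|d\Theta|\le C\omega^2(\tau|e|+|de|)$.

Given $R>0$, choose a compactly supported smooth function $\chi(z,s)$ with values in $[0,1]$, such that $\chi=1$ for $|z|+|s|\le R$ and $|\partial_z\chi|\le1$. Split $\Theta=(1-\chi)\Theta+\chi\Theta$ in~\eqref{eq:J}. By~\eqref{eq:XY} and the Cauchy--Schwarz inequality, the first part contributes at most
\[
CJ\Big(\tau^{n+2}\iint_{\{\chi\ne1\}}E^2\Big)^{1/2}\le Ce^{-cR}J,
\]
with constants independent of $R$. If $dm=\mu(x)\,dx$ in the chart, the second part contributes a fixed multiple of
\[
\iint\big(\tau^{-2}Y\,\chi\Theta-\tau^{-1}X\cdot\partial_z(\chi\Theta)\big)\,\mu(z/\tau)\,dz\,ds.
\]
On bounded sets of $(z,s)$, the weight $\omega$ lies between two positive constants that do not depend on $\tau$. So the $L^2(dz\,ds)$ norms of $\chi\Theta$ and $\partial_z(\chi\Theta)$ are at most $C_RJ$. By~\eqref{eq:cancel}, the last integral vanishes if $\tau^{-2}Y$, $\tau^{-1}X$ and $\mu(z/\tau)$ are replaced by $Y_0$, $X_0$ and $\mu(0)$. By~\eqref{eq:limits} it is therefore $o(1)J$ as $\tau\to\infty$.

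We conclude that $\limsup J\le Ce^{-cR}$ for every $R$, so $J\to0$. In particular $\tau^{-1}de\to0$ in $L^2_{\mathrm{loc}}(dz\,ds)$. Together with the first limit in~\eqref{eq:limits}, this proves~\eqref{eq:front}.
\end{proof}

\section{Analysis of the inverse problem}\label{sec:inverse}

\subsection{The source-to-solution map determines the manifold and the solutions}

In this subsection we assume~\eqref{eq:data} and identify $V_1=V_2=V$ by means of $\theta$. We use the same functions $f_{y,\tau}$ on both manifolds. Let $\cP$ be the closed linear span in $L^2(M_1)\times L^2(M_2)$ of the pairs
\begin{equation}\label{eq:pairs}
\big(u_1^h(t_0),u_2^h(t_0)\big)\qquad(h\text{ admissible},\ 0\le t_0<T).
\end{equation}

\begin{lemma}\label{lem:P}
The space $\cP$ has the following properties.
\begin{enumerate}[(i)]
\item If $(v_1,v_2)\in\cP$, then $v_1=v_2$ on $V$.
\item If $\varphi\in C_c^\infty(V)$, then $(\varphi,\varphi)\in\cP$.
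\item If $(v_1,v_2)\in\cP$, $y\in V$ and $t>0$, then $(e^{-tL_{1,y}}v_1,e^{-tL_{2,y}}v_2)\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~\eqref{eq:data}. For (ii), take $h=\varphi/\varepsilon$ and compare $u_j^h$ with $t\varphi/\varepsilon$. By~\eqref{eq:contr}, $\|u_j^h(\varepsilon)-\varphi\|\le\varepsilon\|\Delta_j\varphi\|$. Let $\varepsilon\to0$.

It suffices to prove (iii) for a pair of the form~\eqref{eq:pairs}. Replace $h$ after the time $t_0$ by $e^{\tau^2(t-t_0)}f_{y,\tau}$. The new source is admissible, and therefore
\[
\big(S_{1,\tau}(t)v_1,\,S_{2,\tau}(t)v_2\big)\in\cP\qquad(0<t<T-t_0).
\]
The same holds with $(0,0)$ in place of $(v_1,v_2)$. Subtracting and using Proposition~\ref{prop:linear}, we get (iii) for $0<t<T-t_0$. The inner product of the pair in (iii) with an element of $\cP^\perp$ is analytic in $t>0$. Hence it vanishes for all $t>0$.
\end{proof}

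\begin{lemma}\label{lem:W}
After $m_2$ is multiplied by a positive constant, $\cP$ is the graph of a unitary operator $W:L^2(M_1)\to L^2(M_2)$.
\end{lemma}

\begin{proof}
Fix $y\in V$ and write $P_j(t)=e^{-tL_{j,y}}$. By Lemma~\ref{lem:P},
\begin{equation}\label{eq:semi}
P_1(t)\varphi=P_2(t)\varphi\quad\text{on }V\qquad(\varphi\in C_c^\infty(V),\ t>0).
\end{equation}
Let $\mu=dm_2/dm_1$ on $V$, and let $\varphi,\varphi'\in C_c^\infty(V)$ be nonnegative and nonzero. Write $P=P_1(1)$. The symmetry of the two semigroups gives
\[
\int\varphi'P\varphi\,dm_1=\int\varphi P\varphi'\,dm_1>0,\qquad \int\mu\,\varphi'P\varphi\,dm_1=\int\mu\,\varphi P\varphi'\,dm_1.
\]
So a weighted mean of $\mu$ over the support of $\varphi'$ equals a weighted mean of $\mu$ over the support of $\varphi$. Shrinking the supports to points shows that $\mu$ is constant. We normalize $m_2$ so that $\mu=1$.

By~\eqref{eq:semi}, the numbers
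\[
\langle P_j(t)\varphi,P_j(t')\varphi'\rangle=\langle P_j(t+t')\varphi,\varphi'\rangle\qquad(\varphi,\varphi'\in C_c^\infty(V))
\]
do not depend on $j$. By Lemma~\ref{lem:wave}(ii), the functions $P_j(t)\varphi$ span a dense subspace of $L^2(M_j)$. Hence $P_1(t)\varphi\mapsto P_2(t)\varphi$ extends to a unitary operator $W$. Its graph lies in $\cP$ by Lemma~\ref{lem:P}.

Conversely, let $(v_1,v_2)\in\cP$. Then $(0,v_2-Wv_1)\in\cP$. By Lemma~\ref{lem:P}, $P_2(t)(v_2-Wv_1)$ vanishes on $V$ for all $t>0$. Lemma~\ref{lem:wave}(ii) gives $v_2=Wv_1$.
\end{proof}

The definition of $\cP$ does not involve $y$. Lemma~\ref{lem:P} therefore shows that the single operator $W$ satisfies
\begin{equation}\label{eq:W}
(Wv)|_V=v|_V,\qquad WL_{1,y}W^{-1}=L_{2,y}\quad\text{for every }y\in V.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:manifold}]
Let $y\in V$ and $R>0$, and let $v\in L^2(M_1)$ vanish on $B_{1,y}(R)$. Take $\varepsilon>0$ small, and then $\varepsilon'>0$ with $B_{2,y}(\varepsilon')\subset B_{1,y}(\varepsilon)\subset V$. By Lemma~\ref{lem:wave}(i) and~\eqref{eq:W},
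\[
\cos(t\sqrt{L_{2,y}})Wv=0\quad\text{on }B_{2,y}(\varepsilon')\qquad(|t|<R-\varepsilon).
\]
The same lemma now gives $Wv=0$ on $B_{2,y}(R-\varepsilon)$. Letting $\varepsilon\to0$, we find that $Wv=0$ on $B_{2,y}(R)$. The argument applies also to $W^{-1}$. Thus $W$ intertwines the multiplications by the indicator functions of $\{r_{1,y}\ge R\}$ and $\{r_{2,y}\ge R\}$. Integration over $R>0$ yields
\[
W(r_{1,y}v)=r_{2,y}Wv\qquad(y\in V,\ v\in L^2(M_1)).
\]

By Section~\ref{sec:dist} and the Stone--Weierstrass theorem, the polynomials in the functions $r_{j,y}$, $y\in V$, are dense in $C(M_j)$. The norm of a multiplication operator is the supremum norm of the multiplier. So conjugation by $W$ defines an algebra isomorphism of $C(M_1)$ onto $C(M_2)$. It is induced by a homeomorphism $\Psi:M_1\to M_2$, that is,
\[
W(bv)=(b\circ\Psi^{-1})Wv\qquad(b\in C(M_1)).
\]
By~\eqref{eq:W}, the function $W1$ is constant and equals $1$ on $V$. Hence $Wb=b\circ\Psi^{-1}$. As $W$ is unitary, $\Psi$ maps $m_1$ to the normalized measure $m_2$. Consequently $Wv=v\circ\Psi^{-1}$ for all $v\in L^2(M_1)$. The first identity in~\eqref{eq:W} shows that $\Psi$ is the identity on $V$. Since the pairs~\eqref{eq:pairs} lie in the graph of $W$, we have $\Psi^*u_2^h=u_1^h$.

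It remains to prove smoothness. Given $x\in M_1$, choose $y\in V$ with $x\in\Omega_{1,y}$ and $\Psi(x)\in\Omega_{2,y}$; almost every $y$ will do. A function $b\in C_c^\infty(\Omega_{1,y})$ lies in the domain of every power of $L_{1,y}$. By~\eqref{eq:W}, $b\circ\Psi^{-1}$ lies in the domain of every power of $L_{2,y}$, so it is smooth on $\Omega_{2,y}$. Taking for $b$ cut-off coordinate functions, we see that $\Psi^{-1}$ is smooth near $\Psi(x)$. In the same way, $\Psi$ is smooth near $x$.
\end{proof}

\subsection{The solutions determine the metric}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Put $G=H_1-H_2$ and $B=\partial_\xi G=A_1-A_2$. Subtracting the two heat equations gives
\begin{equation}\label{eq:B}
\dv B(du_1^h)=0\quad\text{on }M\times(0,T)
\end{equation}
for every admissible $h$. Let $y,y'\in V$, and take $x_0$, $\xi$, $\eta$ and $h_\tau$ from Proposition~\ref{prop:front} for the metric $F_1$. The map $B$ is continuous, and in the fibres it is uniformly Lipschitz and positively homogeneous of degree one. So we may rescale~\eqref{eq:B} and pass to the limit by~\eqref{eq:front}. This gives
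\[
\dv_zB\big(x_0,\xi+\beta(s-\eta\cdot z)\eta\big)=0\quad\text{on }\R^n\times(-\infty,0).
\]
Hence $\eta\cdot B(x_0,\xi+\beta(\ell)\eta)$ does not depend on $\ell\in\R$. The range of $\beta$ is $(0,\infty)$, and therefore
\begin{equation}\label{eq:affine}
\lambda\mapsto G(x_0,\xi+\lambda\eta)\quad\text{is affine on }(0,\infty).
\end{equation}
By continuity this holds at every $x_0\in\Omega_y\cap\check\Omega_{y'}$. Since $y,y'\in V$ are arbitrary and $G$ is homogeneous, \eqref{eq:affine} holds for all $x_0\in M$, $\xi\in C_{x_0}^+$ and $\eta\in C_{x_0}^-$.

Divide the function in~\eqref{eq:affine} by $\lambda^2$ and let $\lambda\to\infty$. As $G$ is homogeneous of degree two, we get $G(x_0,\eta)=0$. So $G$ vanishes on $C_{x_0}^-$. This cone is open, so it contains $\xi+\lambda\eta$ for all large $\lambda$. The affine function in~\eqref{eq:affine} thus vanishes for large $\lambda$, and hence for all $\lambda>0$. The case $\lambda=1$ is the claim.
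\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Psi$ from Proposition~\ref{prop:manifold}, and apply Theorem~\ref{thm:cone} to $F_1$ and $\Psi^*F_2$ on $(M_1,m_1)$. The dual metrics agree on the nonempty open cone $C_x^++C_x^-$ for every $x\in M_1$.

If $F_1$ is reversible, this cone equals $C_x^+-C_x^+$. It contains a neighbourhood of the origin, so it is all of $T_x^*M_1$. If both metrics are fibrewise analytic, then so are their duals, by the analytic inverse function theorem. The duals then agree on the connected set $T_x^*M_1\setminus0$. In both cases $F_1=\Psi^*F_2$.
\end{proof}

\subsection{One long measurement determines the source-to-solution map}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Identify $V_1=V_2=V$. Choose a sequence $(h_k)$ that is dense in $C_c^\infty(V\times(0,1))$ for the supremum norm, and in which each term recurs infinitely often. Choose $\varepsilon_k>0$ with $\varepsilon_k\sup|h_k|\le2^{-k}$, and set
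\[
t_1=0,\qquad t_k=t_{k-1}+1+k/\varepsilon_k,\qquad h(x,t)=\sum_{k=1}^\infty\varepsilon_kh_k(x,t-t_k).
\]

Let $u=u^h$ be the solution on either manifold. By~\eqref{eq:contr}, $\|u(t)\|$ is bounded. The source vanishes on $(t_{k-1}+1,t_k)$. On this interval the mean value $c_k$ of $u$ is constant, and $\|u-c_k\|$ decays exponentially by~\eqref{eq:mono} and Poincar\'e's inequality. Hence
\[
\|u(t_k)-c_k\|\le Ce^{-ck/\varepsilon_k}\le C'\varepsilon_k/k,
\]
with constants independent of $k$. For $0<t<1$, the function $\varepsilon_k^{-1}(u(t_k+t)-c_k)$ solves the heat equation with the source $h_k$. By~\eqref{eq:contr},
\[
\sup_{0\le t\le1}\Big\|\frac{u(t_k+t)-u(t_k)}{\varepsilon_k}-u^{h_k}(t)\Big\|\le\frac{2C'}k.
\]
On $V$ the quotient is the same for the two manifolds. Let $k\to\infty$ through indices for which $h_k$ equals a fixed term $h_l$. We obtain $u_1^{h_l}=u_2^{h_l}$ on $V\times(0,1)$ for every $l$. Density and~\eqref{eq:contr} now give~\eqref{eq:data} with $T=1$.
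\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS} D.~Bao, S.-S.~Chern, and Z.~Shen. \emph{An Introduction to Riemann--Finsler Geometry}. Springer, 2000.

\bibitem{Bel} M.~I. Belishev. An approach to multidimensional inverse problems for the wave equation. \emph{Dokl. Akad. Nauk SSSR}, 297:524--527, 1987.

\bibitem{BD} M.~I. Belishev and M.~N. Demchenko. Elements of noncommutative geometry in inverse problems on manifolds. \emph{J. Geom. Phys.}, 78:29--47, 2014.

\bibitem{BK} M.~I. Belishev and Y.~V. Kurylev. To the reconstruction of a Riemannian manifold via its spectral data (BC-method). \emph{Comm. Partial Differential Equations}, 17:767--804, 1992.

\bibitem{CF} C.~I. C\^arstea and A.~Feizmohammadi. Two uniqueness results in the inverse boundary value problem for the weighted $p$-Laplace equation. Preprint, 2024.

\bibitem{CG} C.~I. C\^arstea and T.~Ghosh. Inverse boundary value problems for certain doubly nonlinear parabolic and elliptic equations. arXiv:2603.08297.

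\bibitem{dHIKS} M.~V. de Hoop, J.~Ilmavirta, A.~Kykk\"anen, and T.~Saksala. Stable recovery of a simple irreversible Finsler geometry from travel time data. arXiv:2606.25138.

\bibitem{dHILS1} M.~V. de Hoop, J.~Ilmavirta, M.~Lassas, and T.~Saksala. Determination of a compact Finsler manifold from its boundary distance map and an inverse problem in elasticity. arXiv:1901.03902.

\bibitem{dHILS2} M.~V. de Hoop, J.~Ilmavirta, M.~Lassas, and T.~Saksala. A foliated and reversible Finsler manifold is determined by its broken scattering relation. arXiv:2003.12657.

\bibitem{Gel} I.~M. Gel'fand. Some aspects of functional analysis and algebra. In \emph{Proceedings of the International Congress of Mathematicians (Amsterdam, 1954)}, volume~1, pages 253--276, 1957.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.

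\bibitem{HLOS} T.~Helin, M.~Lassas, L.~Oksanen, and T.~Saksala. Correlation based passive imaging with a white noise source. \emph{J. Math. Pures Appl.}, 116:132--160, 2018.

\bibitem{HLYZ} T.~Helin, M.~Lassas, L.~Ylinen, and Z.~Zhang. Inverse problems for heat equation and space--time fractional diffusion equation with one measurement. \emph{J. Differential Equations}, 269:7498--7528, 2020.

\bibitem{HL} S.~Honda and J.~Lu. Gel'fand's inverse problem under Ricci curvature bounds. arXiv:2602.14527.

\bibitem{Isa} V.~Isakov. On uniqueness in inverse problems for semilinear parabolic equations. \emph{Arch. Rational Mech. Anal.}, 124:1--12, 1993.

\bibitem{KKL} A.~Katchalov, Y.~Kurylev, and M.~Lassas. \emph{Inverse Boundary Spectral Problems}. Chapman \& Hall/CRC, 2001.

\bibitem{LW} M.~Lassas and R.~Wu. Preprint, arXiv:2611.35468, 2026.

\bibitem{LL} C.~Laurent and M.~L\'eautaud. Lectures on unique continuation for waves. Preprint, hal-04151529, 2023.

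\bibitem{Lio} J.-L. Lions. \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, 1969.

\bibitem{OS} S.~Ohta and K.-T. Sturm. Heat flow on Finsler manifolds. \emph{Comm. Pure Appl. Math.}, 62:1386--1433, 2009.

\bibitem{Sat} D.~H. Sattinger. On the stability of waves of nonlinear parabolic systems. \emph{Adv. Math.}, 22:312--355, 1976.

\bibitem{Sha} R.~Shankar. Recovering a quasilinear conductivity from boundary measurements. arXiv:1910.07890.

\bibitem{Shen} Z.~Shen. \emph{Lectures on Finsler Geometry}. World Scientific, 2001.

\bibitem{Tat} D.~Tataru. Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem. \emph{Comm. Partial Differential Equations}, 20:855--884, 1995.

\bibitem{Tol} P.~Tolksdorf. Regularity for a more general class of quasilinear elliptic equations. \emph{J. Differential Equations}, 51:126--150, 1984.

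\bibitem{Var} S.~R.~S. Varadhan. On the behavior of the fundamental solution of the heat equation with variable coefficients. \emph{Comm. Pure Appl. Math.}, 20:431--455, 1967.

\end{thebibliography}

\end{document}
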